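\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ov}{\overline}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\qa}{\quad\text{and}\quad}

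\begin{document}

\title{The canonical class of $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all positive integers $N$ for which a multiple of the canonical class of $X_0(N)$ is represented by a cuspidal divisor: either $\Gamma_0(N)$ has no elliptic points, or $N$ is one of nineteen integers, the largest being $50$. We also decide whether $X_0(N)$ has a theta characteristic over $\Q$, except for six levels and for the levels whose $2$-adic valuation is even and at least $8$. At the latter levels we show that there is none if every rational torsion point of $J_0(N)$ is the class of a rational cuspidal divisor. For a prime $p$, the curve $X_0(p)$ has a rational theta characteristic if and only if $p\equiv 3 \pmod 4$ or $p\in\{2,5,13,17,29,41\}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
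For a positive integer $N$, consider the modular curve $X_0(N)$ over $\Q$ and its Jacobian $J_0(N)$. We write $g$ for the genus of $X_0(N)$ and $K$ for its canonical class. The differences of cusps are controlled by the following theorem \cite{Ma72, Dr73}.

\begin{theorem}[Manin, Drinfeld]\label{thm: MD}
A divisor of degree $0$ supported on the cusps of $X_0(N)$ has finite order in $J_0(N)$.
\end{theorem}

We call a divisor $D$ \textit{$\Q$-cuspidal} if a positive multiple of $D$ is linearly equivalent to a divisor supported on the cusps. By Theorem \ref{thm: MD}, this means that $D-(\deg D)\infty$ has finite order.

The cusp $\infty$ is the usual base point for embedding $X_0(N)$ in $J_0(N)$. On the other hand, Arakelov theory and the theory of the Ceresa cycle require the base point $K/(2g-2)$. The two agree up to torsion exactly when $K$ is $\Q$-cuspidal, so one is led to the following.

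\begin{problem}\label{prob: 1}
For which $N$ is the canonical class of $X_0(N)$ $\Q$-cuspidal?
\end{problem}

There is also an integral question about $K$. A \textit{theta characteristic} over a field $k\supseteq\Q$ is a divisor class $\theta$ over $k$ with $2\theta=K$. Theta characteristics over $\ov\Q$ correspond to the quadratic forms on $J_0(N)[2]$ which refine the Weil pairing \cite{At71, Mu71}. Hence a rational one exists if and only if the Galois action on $J_0(N)[2]$ preserves such a form. For a general curve the obstruction is studied by Poonen and Rains \cite{PR11}.

\begin{problem}\label{prob: 2}
For which $N$ does $X_0(N)$ have a theta characteristic over $\Q$?
\end{problem}

We know of no earlier solution of either problem for general $N$. The closest work known to us concerns Problem \ref{prob: 1}.
\begin{enumerate}
\item
If $\Gamma_0(N)$ has no elliptic points, then the discriminant $\Delta$ shows that $K$ is $\Q$-cuspidal.
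\item
If $N$ is a prime with $N\not\equiv1\pmod{12}$, then the answer follows from Mazur's theorem that the group of rational points of $(1+w_N)J_0(N)$ is torsion-free \cite[Th. 3]{M77}.
\item
The height of $K-(2g-2)\infty$ enters the Arakelov self-intersection of the dualizing sheaf of $X_0(N)$. It is bounded from above by Michel and Ullmo \cite{MU98}; see also Dolce and Mercuri \cite{DM24}.
\item
Kilford and Raji \cite{KR} raise questions on modular forms of prime level whose zeros lie at cusps and elliptic points.
\item
Divisors of infinite order supported on CM points of small discriminant are used by Kerr, Li, Qiu and Yang \cite{KLQY} and by Lupoian and Rawson \cite{LR} in their work on Ceresa cycles of modular curves.
\end{enumerate}

\subsection{Main results}
Let $X^*(N)$ be the quotient of $X_0(N)$ by all Atkin--Lehner involutions. Our first theorem solves Problem \ref{prob: 1}.

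\begin{theorem}\label{thm: main 1}
The canonical class of $X_0(N)$ is $\Q$-cuspidal if and only if $\Gamma_0(N)$ has no elliptic points or $X^*(N)$ has genus $0$.
\end{theorem}

The levels for which $X^*(N)$ has genus $0$ are known (see \cite{CN79, GL98}). Those which have elliptic points are
\begin{equation}\label{eq: list}
N\in\{1,2,3,5,7,10,13,17,19,21,25,26,29,31,34,39,41,49,50\}.
\end{equation}
Thus for $N>50$, the point $K-(2g-2)\infty$ of $J_0(N)(\Q)$ has infinite order if and only if $x^2+1$ or $x^2+x+1$ has a root modulo $N$.

For Problem \ref{prob: 2} we prove the following two theorems.

\begin{theorem}\label{thm: main 2}
Suppose that $N\notin\{58,65,82,85,130,170\}$ and $\val_2(N)\notin\{8,10,12,\dots\}$. Then $X_0(N)$ has a theta characteristic over $\Q$ if and only if one of the following holds.
\begin{enumerate}
\item $-1$ is not a square modulo $N$.
\item $N\in\{1,2,5,10,13,17,25,26,29,34,41,50\}$.
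\end{enumerate}
If neither holds, then there is no theta characteristic even over $\Q_2$.
\end{theorem}

Let $\mathscr{C}(N)\subseteq J_0(N)(\Q)$ be the group of classes of rational cuspidal divisors of degree $0$.

\begin{theorem}\label{thm: main 3}
Suppose that $\val_2(N)$ is even and at least $8$. Then no rational cuspidal divisor on $X_0(N)$ is a theta characteristic. If $J_0(N)(\Q)_{\mathrm{tors}}=\mathscr{C}(N)$, then $X_0(N)$ has no theta characteristic over $\Q$.
\end{theorem}

\begin{corollary}
For a prime $p$, the curve $X_0(p)$ has a theta characteristic over $\Q$ if and only if $p\equiv3\pmod4$ or $p\in\{2,5,13,17,29,41\}$.
\end{corollary}

\begin{remark}
Our answer to Problem \ref{prob: 2} falls short of being complete in two respects. We do not decide the six levels excluded in Theorem \ref{thm: main 2}. Also, the last assertion of Theorem \ref{thm: main 3} depends on its hypothesis, which is the generalized Ogg conjecture in the form \cite[Conj. 1.2 and 1.3]{Yoo}. (See \cite{RT} for recent work on rational torsion.) No conjecture is assumed anywhere else.
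\end{remark}

\subsection{Outline of the proofs}
Let $H_4$ and $H_3$ be the sums of the elliptic points of order $2$ and $3$, respectively. The indices refer to the discriminants $-4$ and $-3$.

\medskip
\noindent\textbf{Step 1}: For a prime $\ell\nmid N$, the operator $T_\ell-\ell-1$ sends rational divisor classes into the kernel of reduction modulo $\ell$. This is a classical consequence of the Eichler--Shimura relation. We apply it to $H_3$, $H_4$ and $K$. For odd $N$ we find
\begin{equation*}
(T_2-3)K=(H_4-H_{16})+2(H_3-H_{12}),
\end{equation*}
where $H_D$ is supported on CM points of discriminant $-D$.

\medskip
\noindent\textbf{Step 2}: The divisors $H_4$ and $H_{16}$ agree modulo $2$. We show that they never agree modulo $4$, unless they are zero. The reason is that $j(2i)-j(i)=2^3\cdot189^2$ has $2$-adic valuation only $3$.

\medskip
\noindent\textbf{Step 3}: Hence, if $N$ is odd, $H_4\neq0$, and $K$ is $\Q$-cuspidal or divisible by $2$, then the reduction of $X_0(N)$ modulo $2$ carries a function of small degree. We bound $N$ by counting points over $\F_4$, following Ogg \cite{Og74}. For Theorem \ref{thm: main 1}, the levels that remain are excluded without using equations of the curves.

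\medskip
\noindent\textbf{Step 4}: If $H_4=0$, we construct theta characteristics from eta quotients of odd order at every cusp. The matrix of orders is a tensor product over the primes dividing $N$, and the inverse of each factor is tridiagonal \cite[Sec. 3.2]{Yoo}. The middle row of the inverse at the prime $2$ gives Theorem \ref{thm: main 3}.

\subsection{Notation and convention}
We assume $N>1$, as the case $N=1$ is trivial.
\begin{itemize}
\item[--] $X:=X_0(N)$ and $X^*:=X^*(N)$. The genus of $X^*$ is $g^*$.
\item[--] $t$ : the number of primes dividing $N$.
\item[--] $\psi:=N\prod_{p\mid N}(1+p^{-1})$.
\item[--] $W\simeq(\Z/2\Z)^t$ : the Atkin--Lehner group. The quotient map is $\pi:X\to X^*$.
\item[--] $C$ : the sum of all cusps of $X$.
\item[--] A cusp has \textit{level} $d\mid N$ if it is represented by $a/d$ with $\gcd(a,d)=1$.
\item[--] $\sim$ : linear equivalence.
\end{itemize}
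Since $X$ has a rational point, each of its divisor classes over a field $k$ contains a divisor defined over $k$.

For a prime $\ell\nmid N$, let $\cX$ be the smooth projective model of $X$ over $\Z_\ell$. The quotient $\cX^*:=\cX/W$ is smooth as well \cite[Notes on Ch. 8 and 10]{KM85}. A bar denotes reduction modulo $\ell$. The $2^t$ cusps $w(\infty)$ are rational and remain distinct modulo $\ell$. Hence $W$ acts faithfully on $\ov X$, and comparing degrees gives $\ov{X}{}^*=\ov X/W$.

\section{The elliptic points of $X_0(N)$}
In this section we compute the action of $T_2$ and $T_3$ on the elliptic points, and that of $T_2$ on the canonical class.

\subsection{Hecke operators}
Let $\cO=\Z[i]$ (resp. $\Z[\zeta_3]$) and $E_0=\C/\cO$. The elliptic points of order $2$ (resp. $3$) are the pairs $(E_0,E_0[\fn])$, where $\fn$ runs over the ideals with $\cO/\fn\simeq\Z/N\Z$. The Atkin--Lehner involution at $p$ replaces the $p$-part of $\fn$ by its conjugate \cite{Gr84}. So each of $H_4$ and $H_3$ is zero or a single $W$-orbit. Moreover, we have the following.
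\begin{itemize}
\item[--] $H_4\neq0$ if and only if $-1$ is a square modulo $N$. In that case $3\nmid N$, and $\deg H_4$ is $2^t$ if $N$ is odd and $2^{t-1}$ if $N$ is even.
\item[--] $H_3\neq0$ if and only if $x^2+x+1$ has a root modulo $N$. In that case $N$ is odd, and $\deg H_3$ is $2^t$ if $3\nmid N$ and $2^{t-1}$ if $3\mid N$.
\end{itemize}

\begin{lemma}\label{lem: Hecke}
There are effective $W$-invariant rational divisors $H_D$, supported on elliptic curves whose endomorphism rings have discriminant $-D$, such that
\begin{align*}
T_2H_4&=H_4+2H_{16}, & T_2H_3&=3H_{12} && \text{if } 2\nmid N,\\
T_3H_4&=2H_{36}, & T_3H_3&=H_3+3H_{27} && \text{if } 3\nmid N.
\end{align*}
\end{lemma}
\begin{proof}
Let $x=(E_0,E_0[\fn])$. The divisor $T_\ell x$ is a sum over the subgroups of order $\ell$ of $E_0$. Two subgroups in the same $\cO^\times$-orbit give the same point. A subgroup fixed by $\cO^\times$ is the kernel of an endomorphism and gives the point $x$. The quotient by any other subgroup has CM by the order of conductor $\ell$.

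For $\Z[i]$, the orbits have sizes $1,2$ if $\ell=2$ and $2,2$ if $\ell=3$. For $\Z[\zeta_3]$, there is one orbit of size $3$ if $\ell=2$, and the sizes are $1,3$ if $\ell=3$. This gives the formulas. The divisors $H_D$ are rational and $W$-invariant because $T_\ell$ is defined over $\Q$ and commutes with $W$.
\end{proof}

Let $\ell\nmid N$ and let $D$ be a divisor over $\Q_\ell$. Then $\ov D$ is stable under Frobenius, so the Eichler--Shimura relation gives an equality of divisors
\begin{equation}\label{eq: ES}
\ov{T_\ell D}=(\ell+1)\ov D.
\end{equation}
Together with Lemma \ref{lem: Hecke}, it yields
\begin{equation}\label{eq: congruences}
\ov H_{16}=\ov H_4,\quad \ov H_{12}=\ov H_3\quad(\ell=2),
\qquad\quad
\ov H_{36}=2\ov H_4,\quad \ov H_{27}=\ov H_3\quad(\ell=3).
\end{equation}

Suppose that $N$ is odd and $H_4\neq0$. For a point $x$ of $H_4$, write $T_2x=x+2y$. Then $H_4=\sum_{w\in W}wx$ and $H_{16}=\sum_{w\in W}wy$. Thus
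\begin{equation*}
H_4=\pi^*P_4\qa H_{16}=\pi^*P_{16},
\end{equation*}
where $P_4:=\pi(x)$ and $P_{16}:=\pi(y)$ are distinct non-cuspidal points of $X^*(\Q)$. If also $H_3\neq0$, we define $P_3,P_{12}\in X^*(\Q)$ in the same way.

The correspondence $T_2$ descends to $X^*$. A curve of discriminant $-16$ has one $2$-isogeny to discriminant $-4$ and two to discriminant $-64$. Hence
\begin{equation}\label{eq: T2 on quotient}
T_2P_4=P_4+2P_{16}\qa T_2P_{16}=P_4+Q,
\end{equation}
where $Q$ is effective of degree $2$ and its support contains neither $P_4$ nor $P_{16}$.

\subsection{The canonical class}
The divisor of $\Delta(z)(dz)^6$ gives
\begin{equation}\label{eq: 6K}
6K\sim j^*(\infty)-6C-3H_4-4H_3.
\end{equation}
This determines $K$ only up to torsion. The next formula is exact.

\begin{lemma}\label{lem: T2K}
If $N$ is odd, then $(T_2-3)K\sim(H_4-H_{16})+2(H_3-H_{12})$.
\end{lemma}
\begin{proof}
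Let $\alpha:X_0(2N)\to X$ be the forgetful map and $\beta=\alpha\circ w_2$, so that $T_2=\beta_*\alpha^*$. Both maps have degree $3$. If $R_\alpha$ and $R_\beta$ are their ramification divisors, then $\alpha^*K+R_\alpha\sim\beta^*K+R_\beta$. Applying $\beta_*$, we get
\begin{equation*}
(T_2-3)K\sim\beta_*R_\beta-\beta_*R_\alpha .
\end{equation*}
The map $\alpha$ has one ramified point above each cusp and each elliptic point, and no others. The index is $3$ above $H_3$ and $2$ otherwise. Thus $\beta_*R_\beta=\alpha_*R_\alpha=C+H_4+2H_3$.

The cusps at which $\alpha$ ramifies are those of odd level, and $\beta$ maps them bijectively onto the cusps of $X$. The other ramified points correspond to the orbits of size $2$ and $3$ in the proof of Lemma \ref{lem: Hecke}. Thus $\beta_*R_\alpha=C+H_{16}+2H_{12}$.
\end{proof}

\section{The kernel of reduction}

\subsection{The filtration}
Let $\cY$ be $\cX$ or $\cX^*$, with generic fiber $Y$ over $\Q_\ell$. Taking closures identifies $\Pic(Y)$ with $\Pic(\cY)$. For $n\geq1$, let
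\begin{equation*}
\cP^n=\cP^n(Y):=\ker\bigl(\Pic(\cY)\to\Pic(\cY\otimes\Z/\ell^n\Z)\bigr).
\end{equation*}
This is the group of $\ell^n\Z_\ell$-valued points of the formal group of the Jacobian. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Sending a cocycle $(1+\ell^nc_{ij})$ to $(\ov c_{ij})$ gives an isomorphism $\cP^n/\cP^{n+1}\simeq H^1(\ov Y,\cO_{\ov Y})$. In particular $\ell\cP^n\subseteq\cP^{n+1}$.
\item[(F2)] The group $\cP^1$ is torsion-free if $\ell$ is odd, and $\cP^2$ is torsion-free if $\ell=2$.
\end{enumerate}
For $\tau\in\cP^1$, we denote its image in $H^1(\ov Y,\cO_{\ov Y})$ by $\partial\tau$. This space is the Lie algebra of the Jacobian of $\ov Y$, and $\partial$ is compatible with homomorphisms of Jacobians. We also regard it as the space of principal parts on $\ov Y$ modulo those of rational functions.

\begin{lemma}\label{lem: Frobenius}
Let $\ell=2$ and let $\tau\in\cP^1$ have finite order. Let $F$ be the Frobenius of $\ov Y$. Then
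\begin{equation*}
2\tau=0,\qquad F^*\partial\tau=\partial\tau\qa T_2\tau=\tau.
\end{equation*}
\end{lemma}
\begin{proof}
The first equality follows from (F1) and (F2). Since $(1+2c)^2=1+4(c+c^2)$, the image of $2\tau$ in $\cP^2/\cP^3$ is $\partial\tau+F^*\partial\tau$. This gives the second.

On the special fiber of the Jacobian we have $T_2=F_*+F^*$. (For $X^*$ this follows from the relation for $X$, as $\pi_*$ is surjective.) The Frobenius endomorphism $F_*$ is zero on the Lie algebra, so $\partial(T_2\tau)=F^*\partial\tau=\partial\tau$. Thus $T_2\tau-\tau$ is a torsion element of $\cP^2$, and it vanishes.
\end{proof}

\begin{lemma}\label{lem: descent}
Let $(\ell,n)=(3,1)$ or $(2,2)$, with $\ell\nmid N$. Let $A\neq B$ be effective $W$-invariant rational divisors on $X$, supported on CM points, such that $\ov A=\ov B$ and $n\deg A=2^t$. If $A-B$ has finite order, then $g^*=0$.
\end{lemma}
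\begin{proof}
By (F1) and (F2), there is a rational function $f$ with divisor $n(A-B)$. We normalize it by $f(\infty)=1$. The closures of CM points do not meet the section $\infty$, so the divisor of $f$ on $\cX$ has no vertical part.

Locally on $\cX$, choose equations $a$ and $b$ of the closures of $A$ and $B$ with $a\equiv b\pmod\ell$. Then $a^n\equiv b^n\pmod{\ell^n}$, and $f$ is a unit multiple of $a^n/b^n$. Hence $f$ modulo $\ell^n$ extends to a regular function on $\cX\otimes\Z/\ell^n\Z$. Such a function is constant, so $f\equiv1\pmod{\ell^n}$.

For $w\in W$ we have $f\circ w=\pm f$. The sign is $+$, because $-1\not\equiv1\pmod{\ell^n}$. Thus $f$ is a non-constant function on $X^*$ of degree at most $2^{-t}\cdot n\deg A=1$.
\end{proof}

\subsection{The divisors $H_4$ and $H_{16}$ modulo $4$}
For the rest of this section, $\ell=2$, the level $N$ is odd, and $H_4\neq0$. So every prime divisor of $N$ is congruent to $1$ modulo $4$.

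Let $S$ be the supersingular elliptic curve over $\ov\F_2$ and let $G=\Aut(S)\simeq\SL_2(\F_3)$. The supersingular points of $\ov X$ correspond to the $G$-orbits on the $\psi$ cyclic subgroups of order $N$ of $S$. Write
\begin{equation*}
j^*(1728)=H_4+2R,
\end{equation*}
where $R$ is an effective rational divisor.

\begin{lemma}\label{lem: orbits}
Every point $z$ of $\ov H_4$ corresponds to a $G$-orbit of size $6$, and it has multiplicity $2$ in both $\ov H_4$ and $\ov R$.
\end{lemma}
\begin{proof}
The curve $E_0=\C/\Z[i]$ has potentially good reduction $S$. We identify the subgroups of order $N$ of the two curves, and we regard $i$ as an element of $G$. The divisor $j^*(1728)$ is the sum of the points $(E_0,\Lambda)$ over all cyclic subgroups $\Lambda$ of order $N$, and $H_4$ is the sum over those fixed by $i$.

Let $\Lambda$ be fixed by $i$, and let $p$ be a prime divisor of $N$. The stabilizer of $\Lambda$ in $G$ acts faithfully on $S[p]$. So it embeds in a Borel subgroup of $\SL_2(\F_p)$. Its order is prime to $p$, hence it is cyclic. As the elements of $G$ have order at most $6$, the stabilizer is $\langle i\rangle$, and the orbit has $6$ elements.

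The subgroup $\gamma\Lambda$ is fixed by $i$ if and only if $\gamma$ normalizes $\langle i\rangle$. The normalizer is the quaternion group of order $8$. Therefore two members of the orbit contribute to $H_4$, and the other four contribute to $2R$.
\end{proof}

The following is the key to both problems. Let $s$ be a uniformizer of $\ov X{}^*$ at $\ov P_4$, and let
\begin{equation*}
\xi\in H^1(\ov X{}^*,\cO)
\end{equation*}
be the class of the principal part $s^{-1}$ at $\ov P_4$. Note that $\xi=0$ if and only if $g^*=0$.

\begin{proposition}\label{prop: key}
The points $P_4$ and $P_{16}$ are congruent modulo $2$ but not modulo $4$. Consequently, $P_{16}-P_4\in\cP^1(X^*)$ and $\partial(P_{16}-P_4)=\xi$.
\end{proposition}
\begin{proof}
The congruence modulo $2$ follows from (\ref{eq: congruences}). Let $V$ be the ring of Witt vectors of $\ov\F_2$, and let $v$ be the valuation on an algebraic closure of its fraction field with $v(2)=1$. Let $V[[u]]$ be the completed local ring of $\cX_V$ at a point $z$ of $\ov H_4$.

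By Lemma \ref{lem: orbits} and (\ref{eq: congruences}), the closures of $H_4$, $H_{16}$ and $R$ are defined in $V[[u]]$ by monic quadratic polynomials $e$, $e'$ and $r$, all congruent to $u^2$ modulo $2$. The function $j-1728$ is a unit multiple of $er^2$. Let $y$ be a root of $e'$. Then
\begin{equation*}
j(y)-1728=66^3-12^3=2^3\cdot189^2,
\end{equation*}
and so $v(e(y))+2v(r(y))=3$. Since $r\equiv e'\pmod2$, we have $v(r(y))\geq1$. Thus $v(e(y))\leq1$.

If $P_4$ and $P_{16}$ were congruent modulo $4$, then so would be their pullbacks $H_4$ and $H_{16}$. Then $e$ would lie in the ideal $(e',4)$, giving $v(e(y))\geq2$. This proves the first assertion.

Finally, let $\tilde s$ be a local equation of the section $P_4$ lifting $s$. Then $\tilde s-2a$ is a local equation of $P_{16}$ for some $a\in\Z_2^\times$. Their ratio is $1-2a\tilde s^{-1}$, which proves the second assertion.
\end{proof}

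\subsection{Points over $\F_4$}
The next lemma is a variant of Ogg's estimate \cite{Og74}.

\begin{lemma}\label{lem: count}
Let $h\in\F_2(\ov X)$ be a non-constant function whose poles lie in the support of $\ov H_4$. Then
\begin{equation*}
\psi\leq48\deg h-9\cdot2^t.
\end{equation*}
\end{lemma}
\begin{proof}
The model $y^2+y=x^3$ of $S$ has Frobenius $-2$ over $\F_4$. So all supersingular points of $\ov X$ are defined over $\F_4$. By Lemma \ref{lem: orbits}, the support of $\ov H_4$ accounts for $3\cdot2^t$ of the $\psi$ cyclic subgroups. Every $G$-orbit has at most $12$ elements, so there are at least $(\psi-3\cdot2^t)/12$ other supersingular points. At these points and at the $2^t$ cusps $w(\infty)$, the function $h$ takes values in $\F_4$. Hence $(\psi-3\cdot2^t)/12+2^t\leq4\deg h$.
\end{proof}

The ratio $\psi/2^t$ is the product of the numbers $p^{k-1}(p+1)/2$ over the prime powers $p^k$ exactly dividing $N$. For $p\equiv1\pmod4$, we have the following values.
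\begin{equation}\label{eq: table}
\begin{array}{|c|c|c|c|c|c||c|c|c|}\hline
p^k & 5 & 13 & 17 & 29 & 37 & 25 & 125 & 169\\ \hline
p^{k-1}(p+1)/2 & 3 & 7 & 9 & 15 & 19 & 15 & 75 & 91\\ \hline
\end{array}
\end{equation}
Any other prime gives more than $19$, and any other higher prime power gives more than $91$.

\section{Cuspidality of the canonical class}
In this section we prove Theorem \ref{thm: main 1}. By (\ref{eq: 6K}), the class $K$ is $\Q$-cuspidal if and only if $3H_4+4H_3$ is. This is clear if $H_4=H_3=0$. It also holds if $g^*=0$, because then $2^tD=\pi^*\pi_*D\sim(\deg D)\,\pi^*(\infty)$ for every $W$-invariant divisor $D$.

Conversely, assume that $K$ is $\Q$-cuspidal and $H_4+H_3\neq0$. We must show that $g^*=0$. Since $T_\ell$ preserves cuspidal divisors, $(T_\ell-\ell-1)D$ has finite order for every $\Q$-cuspidal divisor $D$ and every prime $\ell\nmid N$.

\subsection{Case of $H_4=0$ or $N$ even}
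Here exactly one of $H_3$ and $H_4$ is non-zero, and it is $\Q$-cuspidal. By Lemma \ref{lem: Hecke}, the divisor $A-B$ in the following table has finite order.
\begin{equation*}
\begin{array}{|l|c|c|c|c|}\hline
 & (\ell,n) & A & B & \deg A\\ \hline
H_4=0 \text{ and } 3\nmid N & (3,1) & H_{27} & H_3 & 2^t\\ \hline
H_4=0 \text{ and } 3\mid N & (2,2) & H_{12} & H_3 & 2^{t-1}\\ \hline
N\text{ even} & (3,1) & H_{36} & 2H_4 & 2^t\\ \hline
\end{array}
\end{equation*}
In each row we have $\ell\nmid N$, and $\ov A=\ov B$ by (\ref{eq: congruences}). Thus $g^*=0$ by Lemma \ref{lem: descent}.

\subsection{First reduction in the remaining case}
From now on $N$ is odd, $H_4\neq0$ and $\ell=2$. We assume that $g^*>0$ and derive a contradiction. Let
\begin{equation*}
\tau:=\begin{cases}
P_{16}-P_4 & \text{ if } H_3=0,\\
(P_{16}-P_4)+2(P_{12}-P_3) & \text{ if } H_3\neq0,
\end{cases}
\end{equation*}
regarded as a rational point of the Jacobian of $X^*$. By Lemma \ref{lem: T2K}, the class $\pi^*\tau=-(T_2-3)K$ has finite order, and hence so does $\tau$.

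If $H_3\neq0$, then $2(P_{12}-P_3)\in\cP^2$ by (\ref{eq: congruences}) and (F1). So in both cases Proposition \ref{prop: key} gives $\tau\in\cP^1$ and $\partial\tau=\xi\neq0$. By Lemma \ref{lem: Frobenius},
\begin{equation}\label{eq: tau}
\tau\text{ has order }2,\qquad F^*\xi=\xi\qa T_2\tau=\tau.
\end{equation}

The equality $F^*\xi=\xi$ says that some function on $\ov X{}^*$ has principal part $s^{-2}+s^{-1}$ at $\ov P_4$ and no other pole. Its pullback to $\ov X$ has degree $2^{t+1}$. By Lemma \ref{lem: count},
\begin{equation}\label{eq: 87}
\psi/2^t\leq87.
\end{equation}
In view of (\ref{eq: table}), either $N$ is squarefree or $N\in\{25,125\}$.

\subsection{Case of $H_3\neq0$}
All prime divisors of $N$ are congruent to $1$ modulo $12$. The two smallest such primes are $13$ and $37$, and $7\cdot19>87$. So $N$ is a prime by (\ref{eq: 87}).

The involution $w_N$ has a fixed point, so $\pi^*$ identifies the Jacobian of $X^*$ with $(1+w_N)J_0(N)$. By Mazur's theorem \cite[Th. 3]{M77}, this abelian variety has no non-zero rational torsion point. This contradicts (\ref{eq: tau}).

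\subsection{Case of $H_3=0$}
We first show that $g^*=1$. By (\ref{eq: tau}) we have $2P_{16}\sim2P_4$. By (\ref{eq: T2 on quotient}), the equality $T_2\tau=\tau$ reads $Q-2P_{16}\sim P_{16}-P_4$. Therefore
\begin{equation*}
Q\sim P_4+P_{16}.
\end{equation*}
Thus both $2P_4$ and $P_4+P_{16}$ move in pencils. A curve of genus at least $2$ has at most one pencil of degree $2$. So $g^*\geq2$ would give $P_4\sim P_{16}$, which is false.

Let $E$ be the elliptic curve $(X^*,\infty)$. Its reduction modulo $2$ is ordinary since $F^*\xi\neq0$. Hence $\#\ov E(\F_2)\in\{2,4\}$, and the torsion subgroup of $E(\Q)$ is a $2$-group. As $H_4$ is $\Q$-cuspidal, the points $P_4$ and $P_{16}=P_4+\tau$ have finite order. They are distinct and non-zero. So they generate a $2$-group $\Sigma$ of order at least $4$.

Let $p$ be a prime of bad reduction for $E$. Then $p\mid N$, so $p\equiv1\pmod4$. We claim that $\Sigma$ reduces into the identity component of the N\'eron model of $E$ at $p$.

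In the Katz--Mazur model of $X$ over $\Z_p$, remove all components of the special fiber except the one containing $\infty$. The resulting scheme $\mathcal U$ is smooth, its special fiber is connected, and it contains the pairs whose level structure has $p$-part of multiplicative type \cite[Ch. 13]{KM85}. Fix an embedding $\Q(i)\subset\Q_p$. The curve $E_0:y^2=x^3-x$ has good ordinary reduction at $p$, and its $2$-torsion is rational. Choose $\fn$ so that the $p$-part of $E_0[\fn]$ lies in the formal group. Then $(E_0,E_0[\fn])$ and its images under the $2$-isogenies lie in $\mathcal U(\Z_p)$. By the N\'eron mapping property, $\pi$ extends to $\mathcal U$, and it maps the connected special fiber into the identity component. This proves the claim.

Since $p$ is odd, $\Sigma$ injects into the group of $\F_p$-points of the identity component. This group has order $p$, $p+1$ or $p-1$, and only $p-1$ is divisible by $4$. Therefore $E$ has split multiplicative reduction at $p$.

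If $N\in\{25,125\}$, then $E$ has conductor $5$. This is impossible because $X_0(5)$ has genus $0$. Suppose that $N$ is squarefree. Let $f$ be the newform attached to $E$, of level $N'\mid N$. The pullback of an invariant differential of $E$ is a non-zero linear combination of the forms $f(dz)$ with $d\mid N/N'$, and it is fixed by $w_p$. As $p\nmid N/N'$, it follows that $f|w_p=f$. Hence $a_p(f)=-1$ by \cite{AL70}, and the reduction at $p$ is non-split. This contradiction proves Theorem \ref{thm: main 1}. \qed

\section{Theta characteristics from eta quotients}

\subsection{Change of level}
\begin{lemma}\label{lem: change}
Let $\varphi:Y\to Y'$ be a finite morphism of smooth projective curves over a field $k$ of characteristic $0$.
\begin{enumerate}
\item If all ramification indices of $\varphi$ are odd and $K_{Y'}\in2\Pic(Y')$, then $K_Y\in2\Pic(Y)$.
\item If $\deg\varphi$ is odd and $K_Y\in2\Pic(Y)$, then $K_{Y'}\in2\Pic(Y')$.
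\end{enumerate}
\end{lemma}
\begin{proof}
We have $K_Y=\varphi^*K_{Y'}+R_\varphi$. In (1), all coefficients of the ramification divisor $R_\varphi$ are even. In (2), we have $\varphi_*K_Y=(\deg\varphi)K_{Y'}+\varphi_*R_\varphi$. Here $\varphi_*R_\varphi$ is the divisor of the discriminant of $\varphi$, which is a section of $(\det\varphi_*\cO_Y)^{-2}$.
\end{proof}

\subsection{A criterion}
For an integral vector $\mathbf r=(r_\delta)_{\delta\mid N}$, let $\eta^{\mathbf r}:=\prod_{\delta\mid N}\eta(\delta z)^{r_\delta}$. Its order at a cusp of level $d$ is the $d$-th entry of $\frac1{24}A_N\mathbf r$, where
\begin{equation*}
A_N:=\left(\frac{N}{\gcd(d,N/d)}\cdot\frac{\gcd(d,\delta)^2}{d\delta}\right)_{d,\delta\mid N}
\end{equation*}
(see \cite{Li75} or \cite[Lem. 3.2]{Yoo}). We have $A_{MM'}=A_M\otimes A_{M'}$ if $\gcd(M,M')=1$. The $(p^f,p^j)$-entry of $A_{p^k}$ is
\begin{equation}\label{eq: entries}
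a(f,j)=p^{\,k-\min(f,\,k-f)-|f-j|}.
\end{equation}

\begin{proposition}\label{prop: criterion}
Suppose that $H_4=0$ and that $\mathbf r$ satisfies the following.
\begin{enumerate}
\item $\sum r_\delta\equiv4\pmod8$.
\item $\prod\delta^{r_\delta}$ is a square in $\Q$.
\item All entries of $A_N\mathbf r$ are congruent to $8$ modulo $16$.
\end{enumerate}
Then $X$ has a theta characteristic over $\Q$.
\end{proposition}
\begin{proof}
Let $n=\frac34\sum r_\delta$, an odd multiple of $3$. By (3) for $d=N$ and $d=1$, both $\sum3r_\delta\delta$ and $\sum3r_\delta N/\delta$ are divisible by $24$. Together with (2), this implies that $\eta^{3\mathbf r}$ transforms like a modular form of weight $2n$ for $\Gamma_0(N)$ with trivial character \cite[Th. 1.64]{On04}. By (3), its order at every cusp is odd.

The divisor of $\eta^{3\mathbf r}(dz)^n$ therefore has even coefficients at the cusps, and these depend only on the level of the cusp. Its coefficient at each point of $H_3$ is $-2n/3$, and it is zero elsewhere. So $nK\sim2D$ for a rational divisor $D$, and $D-\frac{n-1}2K$ is a theta characteristic.
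\end{proof}

\subsection{Existence}
\begin{theorem}\label{thm: existence}
If $H_4=0$ and $\val_2(N)\notin\{8,10,12,\dots\}$, then $X$ has a theta characteristic over $\Q$.
\end{theorem}
\begin{proof}
Let $k=\val_2(N)$. If $k\geq2$, put $N_0=2^k$. Otherwise $N$ has a prime divisor $p\equiv3\pmod4$, and we put $N_0=2^kp$.

The curve $X_0(N_0)$ has no elliptic point of order $2$. So the ramification indices of $X\to X_0(N_0)$ away from the cusps are $1$ or $3$. At a cusp the index is a ratio of widths. A cusp of level $d$ has width $N/\gcd(d^2,N)$, and $N/N_0$ is odd, so this ratio is odd. By Lemma \ref{lem: change}(1) we may assume $N=N_0$. We now give a vector $\mathbf r$ as in Proposition \ref{prop: criterion}.

\medskip
\noindent\textbf{Case 1}. Let $N=p$. We take $\mathbf r=\mathbf u:=(5-p,\,p-1)$. Its entries are even with sum $4$, and
\begin{equation*}
A_p\mathbf u=\bigl(8-(p-3)^2,\ (p-1)^2+4\bigr)\equiv(8,8)\pmod{16}.
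\end{equation*}

\noindent\textbf{Case 2}. Let $N=2p$. The vector $\mathbf v:=(-4,4)$ satisfies $A_p\mathbf v=(4-4p,\,4p-4)\equiv(8,8)\pmod{16}$. We take
\begin{equation*}
\mathbf r=(-1,2)\otimes\mathbf u+(2,-1)\otimes\mathbf v.
\end{equation*}
Its entries are even with sum $4$, and $A_{2p}\mathbf r=(0,3)\otimes A_p\mathbf u+(3,0)\otimes A_p\mathbf v$.

\medskip
\noindent\textbf{Case 3}. Let $N=2^k$ with $k\geq3$ odd. We take $\eta^{\mathbf r}=\eta(2z)^4\eta(2^kz)^8$. The entries of $A_N\mathbf r$ are $4a(f,1)+8a(f,k)$. If $f<k/2$, then $4\mid a(f,1)$ and $a(f,k)=1$. If $f>k/2$, then $a(f,1)=2$ and $a(f,k)$ is even.

\medskip
\noindent\textbf{Case 4}. Let $N=64$. We take $\mathbf r=(-2,5,-2,5,-2,0,8)$. Then $\sum r_\delta=12$, $\prod\delta^{r_\delta}=2^{56}$ and
\begin{equation*}
A_{64}\mathbf r=(40,136,40,40,40,136,520).
\end{equation*}

Finally, $X_0(4)$ and $X_0(16)$ have genus $0$, so $K\sim-2\infty$ for these levels.
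\end{proof}

\subsection{Proof of Theorem \ref{thm: main 3}}
Write $N=2^{2m}M$ with $M$ odd and $m\geq4$. There are no elliptic points, and $\eta(4z)^8\eta(2z)^{-4}dz$ is a differential on $X$ whose divisor is rational and cuspidal.

Suppose that $2D\sim K$ for a rational cuspidal divisor $D$. A function on $X$ whose divisor is rational and cuspidal is a constant multiple of an eta quotient of level $N$, by Ligozat's work (see \cite[Th. 3.6]{Yoo}). Hence $2D$ is the divisor of $\eta^{\mathbf r}dz$ for some integral vector $\mathbf r$. So $\eta^{\mathbf r}$ has odd order at every cusp.

Let $v_f$ be its order at the cusps of level $2^fM$. With $a(f,j)$ as in (\ref{eq: entries}) for $p^k=2^{2m}$, we have
\begin{equation*}
24v_f=\sum_{j=0}^{2m}a(f,j)\,b_j,\quad\text{where } b_j:=\sum_{\delta\mid M}\delta\,r_{2^j\delta}\in\Z.
\end{equation*}
We now use the middle row of the tridiagonal inverse of $A_{2^{2m}}$ \cite[Lem. 3.7]{Yoo}. Explicitly, (\ref{eq: entries}) gives
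\begin{equation*}
5a(m,j)-a(m-1,j)-a(m+1,j)=\begin{cases}3\cdot2^m&\text{ if } j=m,\\ 0&\text{ otherwise}.\end{cases}
\end{equation*}
Therefore $5v_m-v_{m-1}-v_{m+1}=2^{m-3}b_m$. The left side is odd and the right side is even. This proves the first assertion.

If $\theta$ is a theta characteristic over $\Q$, then $\theta-(g-1)\infty$ is a rational torsion point, because $K$ is cuspidal. If this point lies in $\mathscr C(N)$, then $\theta$ is represented by a rational cuspidal divisor. So the second assertion follows from the first. \qed

\section{The obstruction at the prime $2$}

\subsection{Non-existence}
\begin{theorem}\label{thm: obstruction}
Suppose that $N$ is odd and $H_4\neq0$. If $X$ has a theta characteristic over $\Q_2$, then
\begin{equation*}
N\in\{5,13,17,25,29,41,65,85\}.
\end{equation*}
\end{theorem}
\begin{proof}
Let $K=2\theta$ over $\Q_2$. By (\ref{eq: ES}) we have $(T_2-3)\theta\in\cP^1(X)$, and so $(T_2-3)K\in\cP^2(X)$ by (F1). Likewise $2(H_3-H_{12})\in\cP^2(X)$ by (\ref{eq: congruences}). Thus Lemma \ref{lem: T2K} gives $H_{16}-H_4\in\cP^2(X)$. By Proposition \ref{prop: key},
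\begin{equation*}
\pi^*\xi=\partial(H_{16}-H_4)=0.
\end{equation*}
Hence there is a function $h\in\F_2(\ov X)$, regular away from $\ov H_4$, such that $h-s^{-1}\circ\pi$ is regular along $\ov H_4$. Its degree is $2^t$, so $\psi/2^t\leq39$ by Lemma \ref{lem: count}. If $t\geq2$, then (\ref{eq: table}) shows that $N=65$ or $85$.

Suppose that $t=1$. By Lemma \ref{lem: orbits}, the support of $\ov H_4$ is a single point $z$, which is fixed by $w_N$. Put $h_0=h-s^{-1}\circ\pi$. Then
\begin{equation*}
h\circ w_N-h=h_0\circ w_N-h_0 .
\end{equation*}
The left side is regular away from $z$. The right side is regular at $z$ and vanishes there. So $h\circ w_N=h$, and $h$ descends to a function of degree $1$ on $\ov X{}^*$. Thus $g^*=0$, and the result follows from (\ref{eq: list}).
\end{proof}

\subsection{Small levels}
\begin{lemma}\label{lem: small}
If $N\in\{2,5,10,13,17,25,26,29,34,41,50\}$, then $X$ has a theta characteristic over $\Q$.
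\end{lemma}
\begin{proof}
If $N\leq25$, then $g\leq1$ and $K\sim(2g-2)\infty$.

If $N\in\{26,29,41,50\}$, then $X$ is hyperelliptic with involution $w_N$ \cite{Og74}, so $K\sim(g-1)((0)+(\infty))$. For $N=41$ we have $g=3$, and we are done. For $N=26$, $29$ and $50$ we have $g=2$, and $(0)-(\infty)$ has order $21$, $7$ and $15$, respectively \cite[Th. 3.18]{Yoo}. These orders are odd, so $K-2\infty$ is divisible by $2$ in $J_0(N)(\Q)$.

Let $N=34$, so that $g=3$. The newforms of levels $17$ and $34$ are
\begin{equation*}
f_1=q-q^2+\cdots\qa f_2=q+q^2+\cdots,
\end{equation*}
and both have Fricke eigenvalue $-1$ \cite{Cr97}. The non-zero form $f_2(z)-f_1(z)-2f_1(2z)$ has $w_{34}$-eigenvalue $-1$, and it is $O(q^3)$. So the associated differential vanishes to order at least $2$ at both $\infty$ and $0$. Therefore $K\sim2(0)+2(\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main 2}}
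If (1) holds, then $H_4=0$ and we apply Theorem \ref{thm: existence}. If (2) holds, we apply Lemma \ref{lem: small}.

Conversely, suppose that $-1$ is a square modulo $N$ and that $X$ has a theta characteristic over $\Q_2$. Write $N=M$ or $N=2M$ with $M$ odd. The map $X_0(2M)\to X_0(M)$ has degree $3$. So in both cases $X_0(M)$ has a theta characteristic over $\Q_2$, by Lemma \ref{lem: change}(2). By Theorem \ref{thm: obstruction},
\begin{equation*}
M\in\{1,5,13,17,25,29,41,65,85\}.
\end{equation*}
Thus $N$ is either listed in (2) or one of the six excluded levels. \qed

\end{document}
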